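# Optimal-order stability for the shortest closed geodesic in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed $n$-manifold with sectional curvature at least $1$ whose shortest closed geodesic has length $2\pi-\varepsilon$. We prove that its Gromov–Hausdorff distance to the unit sphere is at most $\varepsilon$. If $\varepsilon<1/(4\sqrt{n+1})$, there is a diffeomorphism to the sphere that changes lengths by a relative error of at most $12\sqrt{n+1}\,\varepsilon$. The linear rate is optimal. We also bound the volume from below, with the optimal first-order constant. The main new ingredient is that $M$ always has a closed geodesic of length at most $\pi+\operatorname{rad}M$.

## 1. Introduction

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension $n\ge2$ with $\sec\ge1$. We write $(S^n,g_0)$ for the unit sphere and $d_0$ for its distance. Let $\ell$ be the least length of a nonconstant closed geodesic in $M$, and let
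$$\operatorname{rad}M=\min_p\max_q d(p,q)\le\pi .$$

### Previous results

Index comparison gives $\ell\le2\pi$; see [BTZ]. Equality holds only for the unit sphere. This is due to Toponogov for surfaces and to Itokawa–Kobayashi [IK] in general. Rademacher [R] proved the corresponding rigidity for the min–max length.

Máximo and Stufflebeam [MS] proved stability for $n=2$: if $\ell$ is close to $2\pi$, then $g$ is $C^0$-close to the round metric, up to a diffeomorphism. Their proof is by compactness and gives no rate. It cuts the surface along a simple closed geodesic, so it is specific to dimension two. I know of no earlier quantitative or higher-dimensional version under the sole curvature assumption $\sec\ge1$.

As noted in [MS], the known inequalities for $\ell$ give neither almost maximal diameter nor almost maximal volume. On nonnegatively curved two-spheres one has $\ell\le3\operatorname{rad}M$ [AV], while $\ell\le2\operatorname{diam}M$ fails even near the round metric [BCK]. The sharp volume bound is known for sufficiently pinched two-spheres [ABHS] and for metrics $C^3$-close to the round one [AB]. Both hypotheses bound the curvature from above.

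### New results

**Theorem A.** $\ \ell\le\pi+\operatorname{rad}M$.

**Theorem B.** *Put $\varepsilon=2\pi-\ell$.*

**(a)** $d_{GH}(M,S^n)\le\varepsilon$.

**(b)** *If $\varepsilon<1/(4\sqrt{n+1})$, there is a smooth diffeomorphism $\Phi:M\to S^n$ such that*
$$\big|\,|d\Phi(v)|-|v|\,\big|\le12\sqrt{n+1}\;\varepsilon\,|v|\qquad\text{for all }v\in TM .$$

**(c)** *There is a constant $C_n$, depending only on $n$, such that*
$$\frac{\operatorname{vol}M}{\operatorname{vol}S^n}\ge\Big(\frac{\ell}{2\pi}\Big)^n-C_n\varepsilon^2\ge1-\frac{n}{2\pi}\varepsilon-C_n\varepsilon^2 .$$

**(d)** *Conversely, if $\varepsilon\le\pi$, then $d_{GH}(M,S^n)\ge\varepsilon/4$, and every Lipschitz surjection $M\to S^n$ has Lipschitz constant at least $1+\varepsilon/(2\pi)$.*

The theorem of [MS] is the qualitative form of (b) for $n=2$. Part (a) needs no smallness assumption, and its constant does not depend on $n$. By (d), the linear rate in (a) and (b) is the true rate for every metric under consideration. Round spheres of radius less than $1$ show that the coefficient $n/(2\pi)$ in (c) is optimal. I do not claim that the constants in (a) and (b) are optimal.

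The hypothesis can be weakened further. Let $\Lambda$ be the free loop space, $\Lambda^t$ the set of loops of length less than $t$, and $M\subset\Lambda$ the constant loops. If $M$ is a homotopy sphere, then $H_{n-1}(\Lambda,M)\cong\mathbb Z$, and the min–max length is
$$W=\inf\{t>0: H_{n-1}(\Lambda^t,M)\to H_{n-1}(\Lambda,M)\text{ is onto}\}.$$
It satisfies $W\ge\ell$.

**Theorem C.** *If $M$ is a homotopy sphere and $W>3\pi/2$, then $W\le\pi+\operatorname{rad}M$. Moreover, (a)–(c) hold with $W$ in place of $\ell$ and $\varepsilon=2\pi-W$.*

### Method

The new argument is in Section 2. Above length $\pi$, the path spaces of $M$ acquire only cells of dimension at least $n-1$. Relative cohomology classes of degree $n-1$ therefore have a unique continuation property as the endpoints move. If $\ell>\pi+\operatorname{rad}M$, this produces a point $p$ and a coherent family of nonzero classes on the spaces of paths from $p$. Sliding the endpoint back along a critical geodesic then gives a contradiction.

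Contracting bigons in the absence of short closed geodesics is an idea familiar from filling arguments; see [NR, AV]. Section 3 uses cosines of distance functions as coordinates, a classical method [OSY]. Bi-Lipschitz bounds of the form $1\pm C(n)\delta$ under a lower curvature bound also appear in Jiang–Li [JL]. We give a direct argument with explicit constants. The averaging over great circles in Section 4 is also classical; compare [B].

## 2. The radius inequality

### Conventions and standard Morse theory

Paths are $H^1$ maps $[0,1]\to M$. We write $|\gamma|$ for length, $\alpha*\beta$ for $\alpha$ followed by $\beta$, and $\bar\gamma$ for the reversed path. Concatenation is associative and unital up to length-preserving homotopy, and we suppress these homotopies. Let $\Omega_{xy}$ be the space of paths from $x$ to $y$, and $\Omega^t_{xy}$ the subset of paths of length less than $t$.

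Homology has integer coefficients and cohomology has coefficients in $\mathbb Q/\mathbb Z$. Thus $H^k=\operatorname{Hom}(H_k,\mathbb Q/\mathbb Z)$, and cohomology detects every nonzero homology class.

Let $E=\int|\dot\gamma|^2$. The inclusion $\{E<t^2\}\subset\{|\gamma|<t\}$ is a weak homotopy equivalence, both in $\Omega_{xy}$ and in $\Lambda$. To see this, replace a compact family by broken geodesics, then move the break times until the speed is constant. So the Morse theory of $E$ applies to length sublevels.

Suppose $\gamma$ is a unit-speed geodesic of length at least $s>\pi$. For a parallel normal field $X$ along $\gamma$, put
$$J_X(u)=\begin{cases}\sin(\pi u/s)\,X(u),&0\le u\le s,\\0,&u\ge s.\end{cases}$$
For $X\neq0$, the index form satisfies
$$I(J_X,J_X)\le\frac s2\Big(\frac{\pi^2}{s^2}-1\Big)|X|^2<0. \tag{1}$$
Hence every geodesic longer than $\pi$ has index at least $n-1$.

We use three standard facts; see [Mi, §§16, 17, 22] and [K].

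**(M1)** For $\pi<s<t\le\infty$ and all $x,y$, the pair $(\Omega^t_{xy},\Omega^s_{xy})$ is $(n-2)$-connected. This follows from (1). Degenerate critical points are handled by a small perturbation in a finite-dimensional approximation, which preserves the lower index bound.

**(M2)** For $0<t\le\ell$, the inclusion $M\to\Lambda^t$ is a weak homotopy equivalence.

**(M3)** Suppose $y$ is not conjugate to $p$ along any geodesic, and let $L>0$. For small $\eta>0$, the inclusion $\Omega_{py}^{L-\eta}\to\Omega_{py}^L$ is a weak equivalence. The group $H_k(\Omega_{py}^{L+\eta},\Omega_{py}^L)$ is free, with one generator for each geodesic of length $L$ and index $k$. This generator is represented by any sufficiently small smooth $k$-disc centred at the geodesic on whose tangent space the index form is negative definite.

### The main proposition

**Proposition 1.** *Let $p\in M$, $r=\max_qd(p,q)$, $R>r$ and $T>\pi$. If $\Lambda^{2R}$ is path connected, then the map*
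$$H_{n-1}(\Omega_{pp})\longrightarrow H_{n-1}(\Lambda,\Lambda^{T+R})$$
*is zero.*

*Proof.* Suppose not. Then there is a class $\kappa\in H^{n-1}(\Lambda,\Lambda^{T+R})$ whose restriction to $H^{n-1}(\Omega_{pp})$ is nonzero.

**Step 1: classes on path spaces.** For $t>\pi$ put
$$V^t_{xy}=H^{n-1}(\Omega_{xy},\Omega^t_{xy}).$$
If $\pi<s<t$, then $H^{n-2}(\Omega^t_{xy},\Omega^s_{xy})=0$ by (M1). By the exact sequence of the triple,
$$V^t_{xy}\longrightarrow V^s_{xy}\quad\text{is injective}. \tag{2}$$
We regard all these groups as subgroups of their union $V_{xy}$.

Let $\sigma$ be a path from $y$ to $x$ with $|\sigma|<R$. Closing up paths by $\sigma$ gives a map
$$j_\sigma:(\Omega_{xy},\Omega^T_{xy})\to(\Lambda,\Lambda^{T+R}),\qquad\gamma\mapsto\gamma*\sigma .$$
Put $\kappa_\sigma=j_\sigma^*\kappa\in V^T_{xy}$.

**Step 2: $\kappa_\sigma$ depends only on the endpoints of $\sigma$.** Let $\sigma,\sigma'$ be paths from $y$ to $x$, both of length less than $R$. Choose a path $(c_u)_{u\in[0,1]}$ in $\Lambda^{2R}$ from a constant loop $c_0$ to $c_1=\sigma*\overline{\sigma'}$.

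For each $u$, the parameters $\theta\in(0,1)$ that cut $c_u$ into two pieces of length less than $R$ form a nonempty interval. This condition is open in $(u,\theta)$. A partition of unity therefore gives a continuous choice $\theta(u)$ with $\theta(1)=1/2$.

Cut $c_u$ there and reverse the second piece. We obtain continuous families $\sigma_u,\sigma'_u$ of paths of length less than $R$, both running from $y_u=c_u(0)$ to $x_u=c_u(\theta(u))$. They satisfy
$$\sigma_0=\sigma_0',\qquad\sigma_1=\sigma,\qquad\sigma'_1=\sigma'.$$

Fix $0<\eta<\min\{\operatorname{inj}M,(T-\pi)/2\}$. Divide $[0,1]$ into finitely many intervals $[a,b]$ on which $x_u$ and $y_u$ stay within $\eta$ of $x_b$ and $y_b$ respectively. On one such interval, let $\alpha_u$ be the minimal geodesic from $x_u$ to $x_b$, and $\beta_u$ the minimal geodesic from $y_b$ to $y_u$. Define
$$\tau:(\Omega_{x_by_b},\Omega_{x_by_b}^{T-2\eta})\to(\Omega_{x_ay_a},\Omega_{x_ay_a}^{T}),\qquad\gamma\mapsto\alpha_a*\gamma*\beta_a .$$
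The maps $\gamma\mapsto\alpha_u*\gamma*\beta_u*\sigma_u$, for $u\in[a,b]$, form a homotopy of maps of pairs into $(\Lambda,\Lambda^{T+R})$ from $j_{\sigma_a}\circ\tau$ to $j_{\sigma_b}$. The same holds for $\sigma'$, with the same $\tau$. Hence
$$\tau^*\kappa_{\sigma_a}=\kappa_{\sigma_b},\qquad\tau^*\kappa_{\sigma'_a}=\kappa_{\sigma'_b}\qquad\text{in }V^{T-2\eta}_{x_by_b}.$$
If $\kappa_{\sigma_a}=\kappa_{\sigma'_a}$, then $\kappa_{\sigma_b}=\kappa_{\sigma'_b}$ in $V^{T-2\eta}_{x_by_b}$. By (2), this equality already holds in $V^T_{x_by_b}$, so the losses $2\eta$ do not accumulate. Induction over the intervals gives $\kappa_\sigma=\kappa_{\sigma'}$.

Every $y\in M$ is joined to $p$ by a path $\sigma$ of length at most $r<R$. We therefore have a well-defined class
$$\kappa_y:=\kappa_\sigma\in V^T_{py}\qquad\text{for every }y\in M .$$
It is nonzero, because $j_\sigma:\Omega_{py}\to\Omega_{pp}$ is a homotopy equivalence.

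**Step 3: moving the endpoint.** Let $\beta$ be a geodesic from $z$ to $y$. If $t-|\beta|>\pi$, then $\gamma\mapsto\gamma*\beta$ induces a map
$$\beta^*:V^t_{py}\to V_{pz}^{t-|\beta|}.$$
These maps are compatible with the inclusions (2) and with subdivision of $\beta$. We claim that
$$\beta^*\kappa_y=\kappa_z\ \text{ in }V_{pz}\qquad\text{whenever }\kappa_y\in V^t_{py}\text{ and }t-|\beta|>\pi . \tag{3}$$

First suppose $|\beta|<\min\{R-r,\,T-\pi\}$, and let $\sigma$ be a minimal geodesic from $y$ to $p$. Then $|\beta*\sigma|<R$, and Step 2 gives $\beta^*\kappa_\sigma=\kappa_{\beta*\sigma}=\kappa_z$. In general, subdivide $\beta$ into such short pieces and apply this case successively. All intermediate levels are at least $t-|\beta|>\pi$, so (3) follows.

**Step 4: the contradiction.** By Sard's theorem, choose $y$ not conjugate to $p$ along any geodesic. Put
$$L=\sup\{t:\kappa_y\in V^t_{py}\}\ge T .$$
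The class $\kappa_y$ is nonzero on some relative cycle. That cycle lies in $\Omega^t_{py}$ for large $t$, so $L<\infty$.

By (M3), $\kappa_y\in V^L_{py}$. For small $\eta>0$ we have $\kappa_y\notin V^{L+\eta}_{py}$, so the restriction of $\kappa_y$ to $H^{n-1}(\Omega^{L+\eta}_{py},\Omega^L_{py})$ is nonzero. By (M3) again, there is a unit-speed geodesic $\gamma:[0,L]\to M$ from $p$ to $y$, of index $n-1$, on whose generator $\kappa_y$ is nonzero.

Fix $s\in(\pi,T)$. By (1), this generator is represented by the disc of paths
$$D_X(u)=\exp_{\gamma(u)}J_X(u),$$
where $X$ ranges over a small ball in the $(n-1)$-dimensional space of parallel normal fields.

Put $z=\gamma(s)$ and $\beta=\gamma|_{[s,L]}$. Since $J_X$ vanishes on $[s,L]$, we have $D_X=D'_X*\beta$ with $D'_X\in\Omega_{pz}$. Here $|D'_0|=s$, and (1) gives $|D'_X|<s$ for small $X\ne0$. Thus $D'$ defines a class in $H_{n-1}(\Omega_{pz},\Omega^s_{pz})$. Since $L-|\beta|=s>\pi$, (3) yields
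$$\langle\kappa_z,[D']\rangle=\langle\beta^*\kappa_y,[D']\rangle=\langle\kappa_y,[D]\rangle\ne0 .$$
But $\kappa_z$ comes from $H^{n-1}(\Omega_{pz},\Omega^T_{pz})$, and the whole disc $D'$ lies in $\Omega^T_{pz}$. So the left side is zero, a contradiction. ∎

### Consequences

Evaluation $\Lambda\to M$ is a fibration with fibre $\Omega_{pp}$, and the constant loops give a section. If $M$ is a homotopy sphere, the Hurewicz theorem therefore gives isomorphisms
$$\mathbb Z\cong\pi_n(M)\cong H_{n-1}(\Omega_{pp})\cong H_{n-1}(\Lambda)\cong H_{n-1}(\Lambda,M).$$
By (M2), Proposition 1 and the exact sequence of $(\Lambda,\Lambda^{T+R},M)$, a homotopy sphere thus satisfies
$$\ell\le W\le\pi+R\qquad\text{if }R>\operatorname{rad}M\text{ and }\Lambda^{2R}\text{ is path connected}. \tag{4}$$

**Proof of Theorem A.** Suppose $\ell>\pi+\operatorname{rad}M$.

We first recall why $\ell>\pi$ makes $M$ a homotopy sphere. Let $0\le k\le n-2$. By (M1), every element of $\pi_k(\Omega_{pp})$ is represented in $\Omega^\ell_{pp}$. By (M2), its image in $\pi_k(\Lambda)$ comes from the constant loops. For $k=0$ this says that $M$ is simply connected. For $k\ge1$, the split homotopy sequence of the evaluation fibration shows that the element is zero. Hence $M$ is $(n-1)$-connected.

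Since $2\operatorname{rad}M\le\pi+\operatorname{rad}M<\ell$, we can choose $R>\operatorname{rad}M$ with $2R<\ell$ and $\pi+R<\ell$. Then $\Lambda^{2R}$ is path connected by (M2). Now (4) gives $\ell\le\pi+R$, a contradiction. ∎

**Corollary 2.** *If $M$ is a homotopy sphere, then $W\le\pi+\max\{\operatorname{rad}M,\pi/2\}$.*

*Proof.* By (4), it suffices to show that $\Lambda^t$ is path connected for $t>\pi$.

If $n\ge3$, each $\Omega_{xx}$ is connected and $(\Omega_{xx},\Omega^t_{xx})$ is $1$-connected by (M1). So every loop in $\Lambda^t$ contracts within $\Lambda^t$.

If $n=2$, the unit normal field shows that every nonconstant closed geodesic has index at least $1$ in $\Lambda$. Morse theory, with the same perturbation as in (M1), then shows that every component of $\Lambda^t$ contains a constant loop. ∎

## 3. From the radius to the metric

Put $\delta=\pi-\operatorname{rad}M$. For every $z\in M$ there is a point $z^*$ with $d(z,z^*)\ge\pi-\delta$.

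For $x\in M$, let $S_x$ be the unit sphere of $\mathbb R\oplus T_xM$, with its round distance $d_0$. Say that $\xi\in S_x$ *represents* $y\in M$ if
$$\xi=(\cos t,\,v\sin t),\qquad y=\exp_x(tv)$$
for some unit vector $v$ and some $t\in[0,\pi]$. Every $\xi$ represents a point, and every point has a representative.

**Lemma 3.** *If $\xi,\zeta\in S_x$ represent $y,z$, then $|d(y,z)-d_0(\xi,\zeta)|\le2\delta$. Consequently $d_{GH}(M,S^n)\le\delta$.*

*Proof.* For each $q\in M$, choose a representative $\hat q$ given by a minimal geodesic from $x$. Toponogov's hinge theorem applies when one side is minimal and the other has length at most $\pi$ [CE, Theorem 2.2]. It gives
$$d(q,y)\le d_0(\hat q,\xi)\qquad\text{whenever }\xi\text{ represents }y .$$
Put $\omega=-\widehat{z^*}$. Then
$$d(z,y)\ge\pi-\delta-d(z^*,y)\ge d_0(\omega,\xi)-\delta .$$
Taking $y=z$ shows that every representative of $z$ lies within $\delta$ of $\omega$. This applies to both $\zeta$ and $\hat z$. For general $y$ we conclude that
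$$d_0(\zeta,\xi)-2\delta\le d(z,y)\le d_0(\hat z,\xi)\le d_0(\zeta,\xi)+2\delta .$$
Finally, the Gromov–Hausdorff distance is at most half the distortion of any correspondence. ∎

**Proposition 4.** *Put $a=2\sqrt{n+1}\,\delta$. If $a<1/2$, there is a smooth diffeomorphism $\Phi:M\to S^n$ with*
$$(1-3a)|v|\le|d\Phi(v)|\le(1+6a)|v|\qquad\text{for all }v\in TM.$$

*Proof.* If $\delta=0$, Lemma 3 gives an isometry, which is smooth. Assume $\delta>0$ and put $a_0=2\sqrt{n+1}\sin\delta<a$. We use that $|\cos A-\cos B|\le2\sin\delta$ when $|A-B|\le2\delta$.

Fix $o\in M$ and identify $S_o$ with $S^n\subset\mathbb R^{n+1}$. Let $p_0,\dots,p_n$ be points represented by the standard basis. Define the Lipschitz map
$$F:M\to\mathbb R^{n+1},\qquad F_i=\cos d(p_i,\cdot).$$
Lemma 3 at $o$ gives
$$|F(y)-\xi|\le a_0\qquad\text{whenever }\xi\in S_o\text{ represents }y. \tag{5}$$
In particular $\big||F|-1\big|\le a_0$.

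Let $x$ lie outside the null set formed by the $p_i$ and their cut loci. Then $(F_i(x),\nabla F_i(x))\in S_x$ represents $p_i$. Lemma 3 at $x$ gives, for all unit $v\in T_xM$ and $t\in[0,\pi]$,
$$|F(\exp_xtv)-F(x)\cos t-dF_x(v)\sin t|\le a_0. \tag{6}$$

Smooth $F$ by convolution in finitely many charts and a partition of unity, and call the result $\tilde F$. As the smoothing scale tends to zero, $\tilde F\to F$ uniformly. Up to an error tending uniformly to zero, $d\tilde F(v)$ is an average of values $dF(v')$ at unit vectors $v'$ near $v$. Inequality (6) is convex in $dF_x(v)$, and its other terms are uniformly continuous in $(v,t)$. Since $a_0<a$, we can choose $\tilde F$ so that, for all $x$, $v$ and $t$,
$$|\tilde F-F|\le a-a_0,\qquad|F(\exp_xtv)-\tilde F(x)\cos t-d\tilde F_x(v)\sin t|\le a. \tag{7}$$

It follows that $\big||\tilde F|-1\big|\le a$. It also follows that the linear map
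$$A_x:\mathbb R\oplus T_xM\to\mathbb R^{n+1},\qquad A_x(s,v)=s\tilde F(x)+d\tilde F_x(v),$$
has all its singular values in $[1-2a,1+2a]$.

Set $\Phi=\tilde F/|\tilde F|$. Then $|d\Phi_x(v)|=\min_s|A_x(s,v)|\big/|\tilde F(x)|$. For unit $v$ this gives
$$1-3a\le\frac{1-2a}{1+a}\le|d\Phi_x(v)|\le\frac{1+2a}{1-a}\le1+6a .$$
Because $1-2a>0$, the map $\Phi$ is a local diffeomorphism, hence a covering. Since $S^n$ is simply connected, $\Phi$ is a diffeomorphism. ∎

## 4. The volume

**Proposition 5.** *There are $\delta_n,C_n>0$ such that, if $\delta\le\delta_n$, then $M$ is diffeomorphic to $S^n$ and*
$$\frac{\operatorname{vol}M}{\operatorname{vol}S^n}\ge\Big(\frac W{2\pi}\Big)^n-C_n\delta^2 .$$

*Proof.* All constants, including those implicit in $O(\cdot)$, depend only on $n$. The case $\delta=0$ follows from Lemma 3 and Corollary 2. So let $\delta>0$ be small, and identify $M$ with $S^n$ by $\Phi$. Then $g=g_0+h$ with $h=O(\delta)$.

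The map $A_x$ is within $O(\delta)$ of a linear isometry. Hence $\Phi=\tilde F+O(\delta)$ and $d\Phi=d\tilde F+O(\delta)$. Lemma 3, (5) and (7) now give
$$d=d_0+O(\delta),\qquad\exp_x(tv)=x\cos t+v\sin t+O(\delta) \tag{8}$$
for $g$-unit $v$ and $0\le t\le\pi$. Here $d$ and $\exp$ refer to $g$, and the second equation is in $\mathbb R^{n+1}$.

*(i) A round arc from $x$ to $y$ of round length at most $\pi/2$ has $g$-length at most $d(x,y)+O(\delta^2)$.*

Extend the arc beyond $y$ by round length $\pi/4$, to a point $q$. Each point $z$ of the original arc has $d_0(z,q)\in[\pi/4,3\pi/4]$. Let $v$ be the $g$-unit tangent of the arc at $z$. Let $u$ be the initial unit vector of a minimal $g$-geodesic from $z$ to $q$. By (8), $u-v=O(\delta)$, so
$$g(u,v)=1-\tfrac12|u-v|_g^2\ge1-C\delta^2 .$$
By the first variation inequality, $d(\cdot,q)$ decreases along the arc at rate at least $1-C\delta^2$ per unit $g$-length. Its total decrease is at most $d(x,y)$. This proves (i).

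*(ii) The function $e(x,y)=\cos d(x,y)-\langle x,y\rangle$ is $O(\delta)$, and is $O(\delta)$-Lipschitz in each variable.*

The first claim follows from (8). For the second, fix $y$. For almost every $x$, the derivative of $\cos d(\cdot,y)$ in a unit direction $v$ is $g(u,v)\sin d(x,y)$, where $u$ is the minimal direction from $x$ to $y$. By (8),
$$\langle v,y\rangle=\langle u,v\rangle\sin d(x,y)+O(\delta).$$
These two expressions differ by $O(\delta)$. Since $e$ is Lipschitz and symmetric, (ii) follows.

*(iii) Every great circle $\Gamma$ has $g$-length at least $W-O(\delta^2)$.*

Write $\mathbb R^{n+1}=\mathbb C\times\mathbb R^{n-1}$ with $\Gamma\subset\mathbb C\times\{0\}$. For $b$ in the closed unit ball of $\mathbb R^{n-1}$, put
$$x_j(b)=\big(i^j\sqrt{1-|b|^2},\,b\big),\qquad j\in\mathbb Z/4 .$$
Let $Q_b$ be the round geodesic quadrilateral with these vertices. It is a constant loop when $|b|=1$.

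Normalized linear interpolation deforms this family, relative to $|b|=1$, to the standard sweepout by circles parallel to $\Gamma$. That sweepout has degree one. So $(Q_b)$ generates $H_{n-1}(\Lambda,M)$, and $W\le\max_b|Q_b|_g$.

We have $\langle x_j(b),x_{j+1}(b)\rangle=|b|^2$ and $|x_j(b)-x_j(0)|\le\sqrt2\,|b|$. Put $l_j(b)=d(x_j(b),x_{j+1}(b))$. By (ii),
$$\cos l_j(b)\ge\cos l_j(0)+|b|^2-C\delta|b|\ge\cos l_j(0)-\tfrac14C^2\delta^2 .$$
Since $\cos l_j(0)=O(\delta)$, this gives $l_j(b)\le l_j(0)+O(\delta^2)$. By (i),
$$|Q_b|_g\le\sum_jl_j(0)+O(\delta^2)\le|\Gamma|_g+O(\delta^2),$$
which proves (iii).

Finally, let $m=O(\delta)$ be the mean of $\operatorname{tr}_{g_0}h$ over the round sphere. For a round unit vector $v$ we have $|v|_g\le1+\frac12h(v,v)$. Averaging (iii) over all great circles gives
$$\frac W{2\pi}\le1+\frac m{2n}+O(\delta^2).$$
Expanding the volume form gives $\operatorname{vol}M/\operatorname{vol}S^n=1+m/2+O(\delta^2)$. Raising the last displayed inequality to the power $n$ completes the proof. ∎

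## 5. Proofs of Theorems B and C

Theorem A says that $\delta\le\varepsilon$. So (a) follows from Lemma 3, and (b) from Proposition 4.

If $\delta\le\delta_n$, the first inequality in (c) follows from Proposition 5 and $W\ge\ell$. Otherwise $\varepsilon>\delta_n$, and that inequality is trivial once $C_n\ge\delta_n^{-2}$. The second inequality is Bernoulli's.

For (d), let $\gamma$ be a unit-speed closed geodesic of length $\ell\ge\pi$. Lemma 3 at $\gamma(0)$ gives
$$\ell-\pi\ge d(\gamma(0),\gamma(\pi))\ge\pi-2\delta .$$
Thus $\ell\ge2\operatorname{rad}M$ (compare [Wa]), or equivalently $\varepsilon\le2\delta$. The radii of two compact metric spaces differ by at most twice their Gromov–Hausdorff distance. Hence
$$d_{GH}(M,S^n)\ge\delta/2\ge\varepsilon/4 .$$
If $M\to S^n$ is a $K$-Lipschitz surjection, then $\pi\le K\operatorname{rad}M\le K\ell/2$. So $K\ge2\pi/\ell\ge1+\varepsilon/(2\pi)$. This proves Theorem B.

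Under the hypotheses of Theorem C, Corollary 2 gives $W\le\pi+\operatorname{rad}M$, that is, $\delta\le2\pi-W$. The proofs of (a)–(c) then apply unchanged with $\varepsilon=2\pi-W$. ∎

## References

[AB] A. Abbondandolo, G. Benedetti, *On the local systolic optimality of Zoll contact forms*, Geom. Funct. Anal. 33 (2023).

[ABHS] A. Abbondandolo, B. Bramham, U. Hryniewicz, P. Salomão, *A systolic inequality for geodesic flows on the two-sphere*, arXiv:1410.7790.

[AV] I. Adelstein, F. Vargas Pallete, *The length of the shortest closed geodesic on positively curved 2-spheres*, arXiv:2006.04849.

[B] F. Balacheff, *Sur la systole de la sphère au voisinage de la métrique standard*, Geom. Dedicata 121 (2006).

[BCK] F. Balacheff, C. Croke, M. Katz, *A Zoll counterexample to a geodesic length conjecture*, Geom. Funct. Anal. 19 (2009).

[BTZ] W. Ballmann, G. Thorbergsson, W. Ziller, *Existence of closed geodesics on positively curved manifolds*, J. Differential Geom. 18 (1983).

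[CE] J. Cheeger, D. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

[IK] Y. Itokawa, R. Kobayashi, *The length of the shortest closed geodesics on a positively curved manifold*, arXiv:0805.2793.

[JL] Y. Jiang, N. Li, *Curvature integral, volume ratio, bi-Lipschitz for spaces with curvature bounded below*, arXiv:2609.29982.

[K] W. Klingenberg, *Lectures on Closed Geodesics*, Springer, 1978.

[Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[MS] D. Máximo, H. Stufflebeam, *Stability of convex spheres*, arXiv:2312.13995.

[NR] A. Nabutovsky, R. Rotman, *The length of the shortest closed geodesic on a 2-dimensional sphere*, Int. Math. Res. Not. (2002).

[OSY] Y. Otsu, K. Shiohama, T. Yamaguchi, *A new version of differentiable sphere theorem*, Invent. Math. 98 (1989).

[R] H.-B. Rademacher, *Critical values of homology classes of loops and positive curvature*, arXiv:1707.09618.

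[Wa] Q. Wang, *On the geometry of positively curved manifolds with large radius*, Illinois J. Math. 48 (2004).
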